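\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[Decaying oscillatory potentials]{A short proof of Lukic's theorem on decaying oscillatory potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lukic's theorem on half-line Schr\"odinger operators whose potential is an infinite sum of decaying oscillatory terms. The theorem asserts that absolutely continuous spectrum is preserved and bounds the Hausdorff dimension of the set of positive energies with an unbounded solution. We replace the iteration of Pr\"ufer equations, and the functional identities it requires, by one explicit approximate solution of a Riccati equation.
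\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{1.1}
H = -\frac{d^2}{dx^2} + V(x)
\end{equation}
on $L^2(0,\infty)$, with any self-adjoint boundary condition at $0$. The potential $V$ will be real, bounded, and convergent to $0$ at infinity, so the essential spectrum of $H$ is $[0,\infty)$. We write $\mu$ for the canonical spectral measure of $H$. Its type on $(0,\infty)$ can be studied through the equation
\begin{equation}\label{1.2}
-u'' + Vu = Eu
\end{equation}
and the set
\begin{equation}\label{1.3}
S = \{ E>0 \mid \text{\eqref{1.2} has an unbounded solution} \}.
\end{equation}
The link is the following standard result of Gilbert--Pearson~\cite{GP}, Behncke~\cite{Behncke} and Stolz~\cite{Stolz} (see also Simon~\cite{Simon}): \emph{if $V$ is real and bounded, then the restrictions of $\mu$ and of Lebesgue measure to $(0,\infty)\setminus S$ are mutually absolutely continuous.}

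Our aim is a simple proof of the following theorem of Lukic~\cite[Theorem~1.1]{L14}. Here $\Var(\gamma)$ is the total variation of $\gamma$ on $(0,\infty)$, and $\lVert\cdot\rVert_p$ is the norm of $L^p(0,\infty)$.

\begin{thm}\label{T1.1}
Let $c_k\in\mathbb{C}$, $\phi_k\in\mathbb{R}$ and $\gamma_k:(0,\infty)\to\mathbb{C}$ be such that
\begin{equation}\label{1.4}
V(x) = \sum_{k=1}^\infty c_k e^{-i\phi_k x}\gamma_k(x)
\end{equation}
is real-valued. Suppose that, for an integer $p\ge 2$ and a number $\alpha\in(0,\frac1{p-1})$,
\begin{enumerate}[\rm (i)]
\item (variation) $\tau := \sup_k \Var(\gamma_k) < \infty$;
\item (integrability) $\sup_k \lVert\gamma_k\rVert_p < \infty$;
\item (coefficients) $\sum_k \lvert c_k\rvert^\alpha < \infty$.
\end{enumerate}
Then $\dim_{\rm H} S \le (p-1)\alpha$, and the absolutely continuous part of $\mu$ has essential support $[0,\infty)$.
\end{thm}

By (i) and (ii), each $\gamma_k$ has limit $0$ at infinity, and therefore $\lvert\gamma_k\rvert\le\tau$. Since (iii) implies $\sum_k\lvert c_k\rvert<\infty$, the series \eqref{1.4} converges uniformly, and $V$ is bounded and tends to $0$. In \cite{L14}, condition (ii) appears in the stronger form $\sup_k\lvert\gamma_k\rvert\in L^p$; the form used here is that of Lukic--Ong~\cite{LO}.

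Potentials of this kind combine the oscillation of the von Neumann--Wigner example~\cite{vNW} with the bounded variation condition of Weidmann~\cite{Weidmann}. Finite sums \eqref{1.4} were treated for all $p$ by Lukic~\cite{L13}, following his work on orthogonal polynomials~\cite{L11}, and infinite sums in \cite{L14}. The result was extended to periodic backgrounds by Lukic--Ong~\cite{LO} and to Dirac operators by Gwaltney~\cite{Gwaltney}.

The proofs known to us all integrate the Pr\"ufer equations by parts repeatedly. This produces doubly indexed families of coefficients and two difficulties. First, the higher harmonics of the Pr\"ufer phase bring spurious small divisors, which are removed by identities for symmetrized products of the coefficients. Second, there are terms which do not oscillate at all. These are handled by a further identity in \cite{L13,L14,Gwaltney} and by a comparison of two solutions in \cite{LO}. Neither difficulty arises in the proof below.

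We keep the small divisor condition of \cite{L14}, which we now recall. For a tuple $\bm=(m_1,\dots,m_J)$ of positive integers, of length $\lvert\bm\rvert=J\ge0$, put
\[
c_\bm = c_{m_1}\dotsm c_{m_J}, \qquad \phi_\bm = \phi_{m_1}+\dots+\phi_{m_J},
\]
with $c_\emptyset=1$. Concatenation of tuples is written as juxtaposition. The set
\[
\Phi = \{\phi_\bm \mid 1\le\lvert\bm\rvert<p\}
\]
is countable. For real $\eta\notin\Phi$, define numbers $h_\bm=h_\bm(\eta)$ by $h_\emptyset=1$ and
\begin{equation}\label{1.5}
(\eta-\phi_\bm)\,h_\bm = \sum_{\ba\bb k=\bm} h_\ba h_\bb, \qquad 1\le\lvert\bm\rvert<p.
\end{equation}
The sum runs over the $\lvert\bm\rvert$ ways of splitting $\bm$ into two possibly empty tuples $\ba,\bb$ followed by a single index $k$. The main step is to prove the following version of \cite[Lemma~1.3]{L14}.

\begin{lemma}\label{L1.2}
Let $V$ be a real potential of the form \eqref{1.4} which obeys conditions {\rm (i)} and {\rm (ii)} of Theorem~\ref{T1.1} and $\sum_k\lvert c_k\rvert<\infty$. If $\eta\in(0,\infty)\setminus\Phi$ and
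\begin{equation}\label{1.6}
\sum_{\lvert\bm\rvert<p}\lvert c_\bm h_\bm(\eta)\rvert<\infty,
\end{equation}
then $\eta^2/4\notin S$.
\end{lemma}

Our observation is that \eqref{1.5} is the recursion for the coefficients of a formal series solution of the Riccati equation
\begin{equation}\label{1.7}
\rho' + i\eta\rho = \frac{i}{\eta}V(1+\rho)^2 .
\end{equation}
The terms of degree less than $p$ solve \eqref{1.7} up to an integrable error, and any such approximate solution gives an almost conserved positive quadratic form in $(u,u')$.

\begin{remark}
The tools we combine have a long history. The substitution in Lemma~\ref{L2.1} is a near-identity transformation of the kind used by Harris--Lutz~\cite{HL}, and the quadratic form is related to the Pr\"ufer amplitude of Kiselev--Remling--Simon~\cite{KRS} (see Remark~\ref{R2.1}). Control of solutions by approximate solutions of a Riccati equation is also a known technique; see, e.g., Finster--Smoller~\cite{FS}. The smoothing in Lemma~\ref{L2.2} goes back to Weidmann~\cite{Weidmann} and is used in \cite{L13}. Lemma~\ref{L4.1} is classical potential theory (cf.\ \cite[Chapter~6]{Falconer}), and the device of summing $\alpha$-th powers in Lemma~\ref{L4.2} is taken from \cite{L14}. All of these lemmas are proved in full below.
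\end{remark}

Section~\ref{S2} contains the Riccati criterion and the smoothing lemma. Lemma~\ref{L1.2} is proved in Section~\ref{S3}, and Theorem~\ref{T1.1} in Section~\ref{S4}. We do not discuss the versions for orthogonal polynomials stated in \cite{L14}.

\section{Preliminaries}\label{S2}

The first lemma makes no use of the special form of the potential.

\begin{lemma}\label{L2.1}
Let $V$ be real and bounded, and let $\eta>0$. Suppose that $\rho:[0,\infty)\to\mathbb{C}$ is locally absolutely continuous, $\rho(x)\to0$ as $x\to\infty$, and
\begin{equation}\label{2.1}
r := \rho' + i\eta\rho - \frac{i}{\eta}V(1+\rho)^2 \in L^1(0,\infty).
\end{equation}
Then $\eta^2/4\notin S$.
\end{lemma}

\begin{proof}
It suffices to bound a nonzero real solution $u$ of \eqref{1.2} with $E=\eta^2/4$. Put
\[
v = V/\eta, \qquad z = u' - \tfrac{i\eta}{2}u, \qquad y = z+\rho\bar z.
\]
Then $z$ never vanishes, and \eqref{1.2} gives
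\[
z' = -\tfrac{i\eta}{2}z + iv(z-\bar z), \qquad \bar z' = \tfrac{i\eta}{2}\bar z + iv(z-\bar z).
\]
Differentiating $y$ and then substituting $z=y-\rho\bar z$, we get
\begin{align*}
y' &= -\tfrac{i\eta}{2}(z-\rho\bar z) + iv(1+\rho)(z-\bar z) + \rho'\bar z \\
&= i\bigl(v(1+\rho)-\tfrac\eta2\bigr)y + r\bar z.
\end{align*}
We work on a half-line on which $\lvert\rho\rvert\le\frac12$, so that $\lvert y\rvert\ge\frac12\lvert z\rvert>0$. There,
\begin{equation}\label{2.2}
\bigl(\log\lvert y\rvert^2\bigr)' = -2v\Im\rho + 2\Re\frac{r\bar z}{y}.
\end{equation}
On the other hand, $\rho'=r-i\eta\rho+iv(1+\rho)^2$ and $\Im\bigl(\bar\rho(1+\rho)^2\bigr)=-(1-\lvert\rho\rvert^2)\Im\rho$, so
\begin{equation}\label{2.3}
\bigl(\log(1-\lvert\rho\rvert^2)\bigr)' = \frac{-2\Re(\bar\rho\rho')}{1-\lvert\rho\rvert^2} = -2v\Im\rho - 2\Re\frac{r\bar\rho}{1-\lvert\rho\rvert^2}.
\end{equation}
The terms containing $v$ cancel when we subtract \eqref{2.3} from \eqref{2.2}. Thus
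\[
Q = \frac{\lvert y\rvert^2}{1-\lvert\rho\rvert^2} \qquad\text{obeys}\qquad \lvert(\log Q)'\rvert \le 2\bigl(2+\tfrac23\bigr)\lvert r\rvert.
\]
Since $r\in L^1$, $Q$ has a finite positive limit at infinity. Since $\rho\to0$, the function $\lvert z\rvert^2=(u')^2+Eu^2$ has the same limit, so $u$ is bounded.
\end{proof}

\begin{remark}\label{R2.1}
The cancellation has a simple explanation. The substitution $w=\frac{i\eta}{2}\frac{1-\rho}{1+\rho}$ turns \eqref{1.7} into the usual Riccati equation $w'+w^2=V-E$. If $r=0$, then $w=\psi'/\psi$ for a complex solution $\psi$ of \eqref{1.2}, and $Q=\frac\eta2\lvert u'\psi-u\psi'\rvert^2/\Im(\bar\psi\psi')$ is built from constant Wronskians. Up to normalization, this is the squared Pr\"ufer amplitude of $u$ relative to $\psi$ in the sense of \cite{KRS}. It is important, however, to expand $\rho$ and not $w$. The recursion for $w$ produces $2J-1$ small divisors in degree $J$, while \eqref{1.5} produces only $J$.
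\end{remark}

The second lemma lets us replace the $\gamma_k$ by absolutely continuous functions.

\begin{lemma}\label{L2.2}
Let $\gamma\in L^p(0,\infty)$ and $\Var(\gamma)\le\tau$. Then $g(x)=\int_0^1\gamma(x+t)\,dt$ is locally absolutely continuous on $[0,\infty)$, tends to $0$ at infinity, and obeys
\[
\lVert g\rVert_\infty\le\tau, \qquad \lVert g\rVert_p\le\lVert\gamma\rVert_p, \qquad \lVert g'\rVert_1\le\tau, \qquad \lVert g-\gamma\rVert_1\le\tau.
\]
\end{lemma}

\begin{proof}
We have $\gamma\to0$ and $\lvert\gamma\rvert\le\tau$, and $g$ inherits both properties. The $L^p$ bound is Minkowski's inequality. For $0<t\le1$,
\[
\int_0^\infty\lvert\gamma(x+t)-\gamma(x)\rvert\,dx = \int_0^t\sum_{n=0}^\infty\lvert\gamma(x+nt+t)-\gamma(x+nt)\rvert\,dx \le \tau.
\]
Integration in $t$ gives the bound on $g-\gamma$. Since $g(x)=\int_x^{x+1}\gamma$ is locally absolutely continuous with $g'(x)=\gamma(x+1)-\gamma(x)$ a.e., the case $t=1$ gives the bound on $g'$.
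\end{proof}

\section{Proof of Lemma~\ref{L1.2}}\label{S3}

We construct a function $\rho$ to which Lemma~\ref{L2.1} applies. Let $g_k$ be obtained from $\gamma_k$ by Lemma~\ref{L2.2}, and put
\[
\beta_k(x) = \eta^{-1}c_k e^{-i\phi_k x}g_k(x), \qquad \beta_\bm = \beta_{m_1}\dotsm\beta_{m_J}, \qquad \beta_\emptyset=1, \qquad \tilde v = \sum_{k=1}^\infty\beta_k.
\]
Since $\lVert g_k-\gamma_k\rVert_1\le\tau$ and $\sum_k\lvert c_k\rvert<\infty$, we have $\tilde v-V/\eta\in L^1$. Lemma~\ref{L2.2} also gives a constant $C$, independent of $\bm$, such that
\begin{alignat}{2}
\lVert\beta_\bm\rVert_\infty + \lVert\beta_\bm'+i\phi_\bm\beta_\bm\rVert_1 &\le C\lvert c_\bm\rvert &\qquad& \text{for } 1\le\lvert\bm\rvert<p, \label{3.1}\\
\lVert\beta_\bm\rVert_1 &\le C\lvert c_\bm\rvert && \text{for } p\le\lvert\bm\rvert<2p. \label{3.2}
\end{alignat}
Indeed, \eqref{3.1} follows from the product rule for $g_{m_1}\dotsm g_{m_J}$. For \eqref{3.2}, apply H\"older's inequality to $p$ of the factors $g_{m_j}$ and bound the others by $\tau$.

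Define
\begin{equation}\label{3.3}
\rho = \sum_{1\le\lvert\bm\rvert<p} h_\bm\beta_\bm.
\end{equation}
By \eqref{1.6} and \eqref{3.1}, the series converges absolutely and uniformly, so $\rho$ is bounded and tends to $0$. By the recursion \eqref{1.5}, its terms obey
\begin{equation}\label{3.4}
(h_\bm\beta_\bm)' + i\eta h_\bm\beta_\bm = i\sum_{\ba\bb k=\bm} h_\ba h_\bb\beta_{\ba\bb k} + h_\bm(\beta_\bm'+i\phi_\bm\beta_\bm).
\end{equation}
Note that
\begin{equation}\label{3.5}
\sum_{\lvert\ba\rvert,\lvert\bb\rvert<p}\ \sum_{k=1}^\infty \lvert h_\ba h_\bb c_{\ba\bb k}\rvert = \Bigl(\sum_{\lvert\bm\rvert<p}\lvert c_\bm h_\bm\rvert\Bigr)^2\sum_{k=1}^\infty\lvert c_k\rvert < \infty.
\end{equation}
By \eqref{1.6}, \eqref{3.1} and \eqref{3.5}, the first term on the right of \eqref{3.4} is absolutely summable over $\bm$ in $L^\infty$, and the second in $L^1$. Hence the differentiated series \eqref{3.3} converges absolutely in $L^1$ of every bounded interval. It follows that $\rho$ is locally absolutely continuous and
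\begin{equation}\label{3.6}
\rho' + i\eta\rho - i\sum_{\lvert\ba\bb k\rvert<p} h_\ba h_\bb\beta_{\ba\bb k} \in L^1(0,\infty),
\end{equation}
where the sum is over triples $(\ba,\bb,k)$.

Multiplying out the absolutely convergent series, we also have
\[
\tilde v(1+\rho)^2 = \sum_{\lvert\ba\rvert,\lvert\bb\rvert<p}\ \sum_{k=1}^\infty h_\ba h_\bb\beta_{\ba\bb k}.
\]
The terms with $\lvert\ba\bb k\rvert<p$ are exactly those in \eqref{3.6}. The others have $p\le\lvert\ba\bb k\rvert<2p$, so their sum is in $L^1$ by \eqref{3.2} and \eqref{3.5}. Therefore
\[
\rho'+i\eta\rho-i\tilde v(1+\rho)^2\in L^1(0,\infty).
\]
Since $\rho$ is bounded and $\tilde v-V/\eta\in L^1$, this implies \eqref{2.1}, and Lemma~\ref{L2.1} completes the proof. \qed

\section{Proof of Theorem~\ref{T1.1}}\label{S4}

It remains to show that \eqref{1.6} rarely fails. We will reduce it to the finiteness of a single Riesz potential, and use the following fact.

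\begin{lemma}\label{L4.1}
If $\nu$ is a finite positive Borel measure on $\mathbb{R}$ and $s>0$, then
\[
\dim_{\rm H}\Bigl\{\eta\in\mathbb{R} \Bigm| \int\frac{d\nu(t)}{\lvert\eta-t\rvert^{s}}=\infty\Bigr\}\le s.
\]
\end{lemma}

\begin{proof}
Fix $a>s$. For integers $n\ge0$ and $j$, call $I_{n,j}=[(j-1)2^{-n},(j+2)2^{-n})$ \emph{heavy} if $\nu(I_{n,j})>2^{-na}$. For fixed $n$, these intervals cover each point three times, so at most $3\nu(\mathbb{R})2^{na}$ of them are heavy. Hence the $b$-th powers of the lengths of all heavy intervals have a finite sum for every $b>a$. The set $T$ of points lying in infinitely many heavy intervals is covered by every tail of this family, so $\dim_{\rm H}T\le a$.

For each $n$, the interval $B_n=[\eta-2^{-n},\eta+2^{-n}]$ is contained in some $I_{n,j}$. Thus, if $\eta\notin T$, then $\nu(B_n)\le2^{-na}$ for all large $n$, and
\[
\int\frac{d\nu(t)}{\lvert\eta-t\rvert^{s}} \le \nu(\mathbb{R})+\sum_{n=0}^\infty 2^{(n+1)s}\nu(B_n)<\infty.
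\]
Since $a>s$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{L4.2}
Under condition {\rm (iii)} of Theorem~\ref{T1.1}, the inequality \eqref{1.6} holds for all $\eta\in\mathbb{R}\setminus\Phi$ outside a set of Hausdorff dimension at most $s=(p-1)\alpha$.
\end{lemma}

\begin{proof}
For $1\le\lvert\bm\rvert<p$, let $\Phi_\bm$ be the set of numbers $\phi_\bn$, where $\bn$ runs over the nonempty blocks of consecutive entries of $\bm$. This set has at most $p^2$ elements. By (iii), the sum of point masses
\[
\nu = \sum_{1\le\lvert\bm\rvert<p}\lvert c_\bm\rvert^\alpha\sum_{t\in\Phi_\bm}\delta_t
\]
is therefore a finite measure.

Fix $\eta\notin\Phi$ and $\bm$, and let $d=\min\{1,\dist(\eta,\Phi_\bm)\}$. We claim that every block $\bn$ of $\bm$, of length $J\ge0$, obeys $\lvert h_\bn\rvert\le J!\,d^{-J}$. This is clear for $J=0$. For $J\ge1$, we have $\lvert\eta-\phi_\bn\rvert\ge d$, and by induction each of the $J$ terms in the recursion \eqref{1.5} for $h_\bn$ has modulus at most $\lvert\ba\rvert!\,\lvert\bb\rvert!\,d^{-(J-1)}\le(J-1)!\,d^{-(J-1)}$. This proves the claim.

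Taking $\bn=\bm$ and using $\alpha<1$, we obtain
\[
\lvert h_\bm\rvert^\alpha \le p!\,d^{-s} \le p!\sum_{t\in\Phi_\bm}\bigl(1+\lvert\eta-t\rvert^{-s}\bigr).
\]
Multiplying by $\lvert c_\bm\rvert^\alpha$ and summing gives
\[
\sum_{1\le\lvert\bm\rvert<p}\lvert c_\bm h_\bm\rvert^\alpha \le p!\int\bigl(1+\lvert\eta-t\rvert^{-s}\bigr)\,d\nu(t).
\]
By Lemma~\ref{L4.1}, the right-hand side is finite outside a set of dimension at most $s$. Whenever it is finite, \eqref{1.6} holds, because $\ell^\alpha\subset\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By Lemma~\ref{L1.2}, if $\eta>0$ and $\eta^2/4\in S$, then $\eta$ lies in the countable set $\Phi$ or in the exceptional set of Lemma~\ref{L4.2}. The map $\eta\mapsto\eta^2/4$ is locally Lipschitz, so $\dim_{\rm H}S\le(p-1)\alpha$.

Since $(p-1)\alpha<1$, the set $S$ has Lebesgue measure zero. By the result quoted after \eqref{1.3}, the absolutely continuous part of $\mu$ is then equivalent to Lebesgue measure on $(0,\infty)$. It vanishes on $(-\infty,0)$, where the spectrum is discrete. Its essential support is therefore $[0,\infty)$.
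\end{proof}

\end{document}
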